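\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\done}{\mathrm{d}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\Real}{\operatorname{Re}}

\title{The $t\bar t$ asymmetry at small transverse momentum to three loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The forward--backward asymmetry of top-quark pairs at small pair transverse
momentum is related to the Collins--Soper kernel $K$ of Drell--Yan production.
Through three loops, with full colour and for any top mass and scattering
angle, the asymmetric part of the octet soft exponent is shown to be
$-\Delta y\,K\,(N^2-4)/(N^2-1)$. Within the standard factorisation formula this
determines all singular terms of the asymmetric cross section at order
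$\alpha_s^5$ and non-zero transverse momentum, one order beyond NNLO. It also
gives the three-loop soft constant. Corrections to the relation start at four
loops and vanish at every order in the limit of many colours.
\end{abstract}

\section{Introduction}
\label{sec:intro}

At fixed transverse momentum $p_T$ of a top-quark pair, the forward--backward
asymmetry compares events with either sign of $\Delta y=y_t-y_{\bar t}$,
\begin{equation}
  A_\text{FB}(p_T)\;=\;
  \frac{\done\sigma_{\Delta y>0}/\done p_T-\done\sigma_{\Delta y<0}/\done p_T}
       {\done\sigma_{\Delta y>0}/\done p_T+\done\sigma_{\Delta y<0}/\done p_T}\;.
\end{equation}
It is positive in the Sudakov region and negative above it, because a top quark
that follows the incoming quark radiates less than one that is turned around
\cite{Skands}. Both regions were described in \cite{Schonherr,Hoeche} by merging
NLO calculations of $t\bar t$ and $t\bar t+$jet production. There, subleading
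colour terms were kept for the first emission and were found to change the
asymmetry substantially. Their role in further emissions was left open.

Since then the asymmetry has been computed at NNLO \cite{CFM}, and NNLO
predictions have been matched to parton showers \cite{MiNNLO}. The $p_T$
spectrum has been resummed at NNLL \cite{Zhu,CGT,JuSch}, and two-loop soft
functions are available \cite{AMCS,CDGM,Bell}. The terms singular as $p_T\to0$
are thus complete through $\alpha_s^4$. Order $\alpha_s^5$ is now being reached
at large $p_T$ by NNLO calculations of $t\bar t+$jet \cite{Badger}, but at small
$p_T$ it requires three-loop soft information. The three-loop anomalous
dimension is known for massless legs \cite{ADG}, for one massive leg
\cite{LiuSchalch,GardiZhu} and, very recently, for correlations among three
massive lines \cite{Tripole}. To our knowledge neither the four-line term with
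two massive legs nor the finite part of the three-loop soft function has been
published.

Here the complete three-loop soft contribution to the asymmetry is obtained
without computing either. It is fixed by the Collins--Soper kernel, which is
known to this order \cite{LiZhu,Vladimirov}. The colour argument extends two
earlier observations: the two-loop tripole has no diagonal elements \cite{CMS},
and the massless three-loop quadrupole can be written in terms of commutators
\cite{CGV}. Ratios of cross sections were used to isolate the kernel in
Drell--Yan production in \cite{BMV}. The calculation is analytic and at leading
power in $p_T$. Electroweak effects are not considered.

\section{Results}
\label{sec:results}

The process $q(1)\,\bar q(2)\to t(3)\,\bar t(4)$ is considered for $N$ colours,
with $C_F=(N^2-1)/(2N)$ and $a=\alpha_s(\mu)/(4\pi)$. Orders in $a$ are counted
relative to the Born cross section, so $a^3$ corresponds to $\alpha_s^5$. The
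starting point is the factorisation formula of \cite{Zhu,CGT},
\begin{equation}
  \frac{\done\sigma}{\done^2p_T\,\done\Phi}
  =\int\!\frac{\done^2b}{(2\pi)^2}\,e^{i\vec b\cdot\vec p_T}
  \sum_q\Big[F_{q\bar q}\,W(\Delta y)+F_{\bar qq}\,W(-\Delta y)\Big]
  +(gg\text{ channel})\;,
  \label{eq:fact}
\end{equation}
\begin{equation}
  W=\sum_\text{spins}\bra{\mathcal M}\,\mathbf S\,\ket{\mathcal M}\;,\qquad
  \mathbf S=\bra0\,U_1\otimes U_2\otimes U_3\otimes U_4\,\ket0\;,\qquad
  U_i=\mathcal W_i^\dagger(\vec b)\,\mathcal W_i(0)\;.
  \label{eq:WS}
\end{equation}
Here $\Phi$ comprises the pair mass $M$, the pair rapidity, $\Delta y$ and the
top azimuth. The factors $F$ contain the flux, the
transverse-momentum-dependent parton densities and the rapidity subtraction.
They do not depend on the sign of $\Delta y$. The amplitude $\ket{\mathcal M}$
and the soft function $\mathbf S$ are renormalised in the
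$\overline{\text{MS}}$ scheme, and $\mathcal W_i$ is the Wilson line along
parton $i$. In the longitudinal rest frame of the pair, lines 1 and 2 are tilted
off the light cone to rapidities $\pm Y$, with $Y\to\infty$ at the end.

Two standard properties of soft functions are used.
\begin{enumerate}
\item[(i)] \emph{Exponentiation} \cite{MSS,GSW}. The exponent $\mathbf w=\ln\mathbf S$
is a sum of colour factors of connected graphs, with at most $\ell+1$
generators at $\ell$ loops. The coefficient of each is independent of the
representations, and depends only on the paths of the lines to which the graph
is attached. Renormalisation preserves this form: the logarithm of the
counterterm has it too \cite{GSWren}, and a commutator of connected colour
factors is connected.
\item[(ii)] \emph{Rapidity factorisation} \cite{Collins,Vladimirov}. As the rapidity
$Y$ of one fundamental line becomes large, $\partial_Y$ of the exponent tends
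to the Collins--Soper kernel $K(b,\mu)$, whatever the other lines are. For
heavy partner lines this is part of the factorisation in \cite{Zhu,CGT}. It is
the reason why the Drell--Yan densities appear in \eqref{eq:fact}.
\end{enumerate}
With $L=\ln(\mu^2/\mu_b^2)$ and $\mu_b=2e^{-\gamma_E}/b$, the kernel is \cite{LiZhu}
\begin{equation}
\begin{split}
  -K={}&a\,\Gamma_0L
  +a^2\Big[\tfrac12\beta_0\Gamma_0L^2+\Gamma_1L-\gamma_1^r\Big]\\
  &+a^3\Big[\tfrac13\beta_0^2\Gamma_0L^3
   +\big(\tfrac12\beta_1\Gamma_0+\beta_0\Gamma_1\big)L^2
   +\big(\Gamma_2-2\beta_0\gamma_1^r\big)L-\gamma_2^r\Big]+\ord(a^4)\;.
\end{split}
\label{eq:K}
\end{equation}
The cusp coefficients $\Gamma_n$ and the rapidity anomalous dimensions
$\gamma^r_n$ are given in closed form in that reference. For $N=3$ and five
light flavours, $\beta_0=23/3$, $\beta_1=116/3$, $\Gamma_0=16/3$,
$\Gamma_1=36.84$, $\Gamma_2=239.2$, $\gamma_1^r=42.58$ and $\gamma_2^r=684.1$.

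The colour space has the orthonormal basis $\ket1=\delta_{21}\delta_{34}/N$ and
$\ket8=2\,t^a_{21}t^a_{34}/\sqrt{N^2-1}$, on which $\sum_i\T_i=0$. The operator
$(\T_1-\T_2)\cdot(\T_3-\T_4)$ maps a tensor $X_{21}X'_{34}$ to
$-\{t^a,X\}_{21}\{t^a,X'\}_{34}$. Hence
\begin{equation}
  \mathbf Q\equiv-\frac{(\T_1-\T_2)\cdot(\T_3-\T_4)}{2C_F}
  =\begin{pmatrix}0&\eta\\ \eta&\xi\end{pmatrix},\qquad
  \xi=\frac{N^2-4}{N^2-1}\;,\qquad \eta=\frac{2}{\sqrt{N^2-1}}\;.
  \label{eq:Q}
\end{equation}
In the following, ``even'' and ``odd'' refer to $\Delta y\to-\Delta y$ with all
other variables and $\mu$ held fixed.

\paragraph{Main result.}
Through three loops $w_{11}$ is even, and
\begin{equation}
  w_{88}(\Delta y)-w_{88}(-\Delta y)\;=\;-2\,\xi\,\Delta y\,K(b,\mu)+\ord(a^4)\;.
  \label{eq:main}
\end{equation}
Let $H=\sum_\text{spins}\langle\mathcal M|\mathcal M\rangle$ be the colour-summed
squared amplitude. The ratio of forward to backward production is then
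\begin{equation}
  \boxed{\;\frac{W(\Delta y)}{W(-\Delta y)}
  =\frac{H(\Delta y,\mu_b)}{H(-\Delta y,\mu_b)}\,
  \exp\!\big[-2\,\xi\,\Delta y\,K(b,\mu_b)\big]\,\big(1+\ord(a^4)\big)\;.\;}
  \label{eq:ratio}
\end{equation}
The remainder is $\ord(1/N^2)$ at every order in the 't~Hooft coupling. In
\eqref{eq:ratio} all soft effects are contained in the exponential, which
depends neither on the top mass nor on the azimuth of $\vec b$. For $N=3$ one
has $\xi=5/8$, and the exponent is
$-\Delta y\,(0.337\,\alpha_s^2+0.431\,\alpha_s^3)$ with
$\alpha_s=\alpha_s(\mu_b)$. The derivation proceeds in five steps.

\paragraph{1. The odd part as a colour projection.}
Let $P_{12}$ exchange the paths of lines 1 and 2, and $P_{34}$ those of lines 3
and 4. By (i), exchanging two paths is the same as exchanging the corresponding
labels on the generators in $\mathbf w$, with the coefficients kept fixed.

A reflection of the beam axis leaves $\vec b$ unchanged and gives
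$P_{12}\mathbf w(\Delta y)=\mathbf w(-\Delta y)$. Charge conjugation turns quark
lines into antiquark lines and leaves $\ket1$ and $\ket8$ invariant, so
$P_{12}\mathbf w=P_{34}\mathbf w$ in this basis. The odd part is therefore
\begin{equation}
  \tfrac12\big[\mathbf w(\Delta y)-\mathbf w(-\Delta y)\big]
  =\mathcal A\,\mathbf w\;,\qquad
  \mathcal A=\tfrac14(1-P_{12})(1-P_{34})\;.
  \label{eq:proj}
\end{equation}
The projector $\mathcal A$ annihilates every term that does not involve at least
one light and one heavy line.

Generators on the same line can be symmetrised, denoted by $(\dots)_+$, at the
cost of connected terms with fewer generators. Through three loops the
structures in $\mathbf w$ are then
\begin{equation}
  \T_i\cdot\T_j\;,\qquad f^{abc}\T_i^a\T_j^b\T_k^c\;,\qquad
  \mathbf F_{ij;kl}=f^{abe}f^{cde}\big(\T_i^a\T_j^b\T_k^c\T_l^d\big)_+\;.
  \label{eq:structures}
\end{equation}
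Indeed, a graph with two or three external indices is proportional to
$\delta^{ab}$ or $f^{abc}$, since $d^{abc}$ is forbidden by charge conjugation.
A graph with four external indices first occurs at three loops, where it is a
tree. The tripole needs three distinct lines, and $\mathbf F_{ij;kl}$ vanishes if
$i=j$ or $k=l$.

\paragraph{2. Correlations of three and four lines drop out.}
The operator $\mathbf E=\T_3\cdot\T_4$ is diagonal, so any commutator with it
has vanishing diagonal elements. It commutes with $\T_1$, $\T_2$ and
$\T_3+\T_4$, and
\begin{equation}
  \mathbf G^e\equiv f^{abe}\T_3^a\T_4^b=-i\,[\mathbf E,\T_3^e]\;.
\end{equation}
Consider all structures in \eqref{eq:structures} that contain both heavy lines,
and let $k\in\{1,2\}$. Three of them, $\T_3\cdot\T_4$, $\mathbf F_{34;34}$ and
$\mathbf F_{k3;k4}$, are symmetric under $3\leftrightarrow4$. The tripole and
$\mathbf F_{12;34}$ are antisymmetric. The others are exchanged in the pairs
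$(\mathbf F_{13;24},\mathbf F_{14;23})$ and $(\mathbf F_{34;3k},\mathbf F_{43;4k})$.
The antisymmetric combinations are
\begin{align}
  f^{abc}\T_3^a\T_4^b\T_k^c&=-i\,[\mathbf E,\T_3\cdot\T_k]\;,\\
  \mathbf F_{13;24}-\mathbf F_{14;23}=\mathbf F_{12;34}
  &=-i\,\big[\mathbf E,\,f^{cde}\T_1^c\T_2^d\T_3^e\big]\;,\label{eq:jacobi}\\
  \mathbf F_{34;3k}-\mathbf F_{43;4k}
  =\tfrac12f^{cde}\{\mathbf G^e,\T_3^c+\T_4^c\}\,\T_k^d
  &=-\tfrac i2\big[\mathbf E,\,f^{cde}\{\T_3^e,\T_3^c+\T_4^c\}\,\T_k^d\big]\;,
\end{align}
where the first equality in \eqref{eq:jacobi} is the Jacobi identity.

All of them are commutators with $\mathbf E$. Thus, for any structure containing
both heavy lines, $1-P_{34}$ gives an operator with zero diagonal. The same
argument with $\T_1\cdot\T_2$ in place of $\mathbf E$ applies to $1-P_{12}$ and
any structure containing both light lines. Every term with three or four lines
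belongs to one of these classes. None of them contributes to the diagonal of
$\mathcal A\mathbf w$, whatever its kinematic coefficient.

\paragraph{3. The two-line terms give the kernel.}
What remains are the terms that join one light line $i$ to one heavy line $I$,
\begin{equation}
  A_{iI}\,\T_i\cdot\T_I+B_{iI}\,\mathbf F_{iI;iI}\;.
\end{equation}
For triplets and antitriplets,
$(\T_i^a\T_i^c)_+=\delta^{ac}/(2N)+\epsilon_i\,d^{acx}\T_i^x/2$, with
$\epsilon_2=\epsilon_3=1$ and $\epsilon_1=\epsilon_4=-1$. The identities
$f^{abe}f^{cde}d^{acx}=\frac N2d^{bdx}$ and
$d^{bdx}d^{bdy}=\frac{N^2-4}{N}\delta^{xy}$ then give
\begin{equation}
  \mathbf F_{iI;iI}=\frac{C_F}{2}+\epsilon_i\epsilon_I\,\frac{N^2-4}{8}\;\T_i\cdot\T_I\;.
  \label{eq:Fierz}
\end{equation}
Write $[A]=A_{13}+A_{24}-A_{14}-A_{23}$, and likewise for other quantities with
two line labels. From \eqref{eq:Fierz} and colour conservation,
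$[\mathbf F]=\frac{N^2-4}{8}(\T_3+\T_4)^2$. Its diagonal elements are $0$ and
$N(N^2-4)/8$, which are those of $\frac{N^2}{4}C_F\mathbf Q$. Since also
$[\T\cdot\T]=-2C_F\mathbf Q$,
\begin{equation}
  \operatorname{diag}\mathcal A\mathbf w
  =-\frac{C_F}{2}\Big([A]-\frac{N^2}{8}[B]\Big)\operatorname{diag}\mathbf Q\;.
  \label{eq:diag1}
\end{equation}

Now let $s_{iI}$ be the exponent of the soft function that consists of only the
two paths $i$ and $I$, coupled to a colour singlet. By (i) it has the same
coefficients $A_{iI}$ and $B_{iI}$. In the singlet, $\T_i\cdot\T_I=-C_F$ and
$\epsilon_i\epsilon_I=-1$, so \eqref{eq:Fierz} equals $N^2C_F/8$ and
\begin{equation}
  s_{iI}=-C_F\Big(A_{iI}-\frac{N^2}{8}B_{iI}\Big)+\text{one-line terms}\;.
\end{equation}
This is the same combination as in \eqref{eq:diag1}. The one-line terms cancel
in $[s]$, which leaves
\begin{equation}
  \operatorname{diag}\mathcal A\mathbf w=\tfrac12\,[s]\,\operatorname{diag}\mathbf Q\;.
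  \label{eq:diag2}
\end{equation}
This holds through three loops at any finite $Y$.

Longitudinal boosts and reflections leave $\vec b$ and the transverse
four-velocity $\vec v_I$ of a heavy line unchanged. There is therefore a single
function $s$ with
\begin{equation}
  s_{1I}=s(Y-y_I;\vec b,\vec v_I)\;,\qquad s_{2I}=s(Y+y_I;\vec b,\vec v_I)\;.
\end{equation}
By (ii) its derivative in the first argument tends to $K$. Hence
$s_{1I}-s_{2I}\to-2y_IK$, and all dependence on $\vec v_I$ cancels. It follows
that
\begin{equation}
  \tfrac12\,[s]\;\to\;-\Delta y\,K\;\equiv\;z\;.
  \label{eq:z}
\end{equation}
Together with \eqref{eq:Q}, \eqref{eq:proj} and \eqref{eq:diag2}, this proves
\eqref{eq:main} and shows that $w_{11}$ is even.

\paragraph{4. Singlet--octet mixing.}
The off-diagonal elements of $\mathbf w$ are odd through two loops. To see this,
note that the dipoles $\T_i^2$, $\T_1\cdot\T_2$ and $\T_3\cdot\T_4$ are diagonal,
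and so is $(\T_1+\T_2)\cdot\T_I=-C_F-\mathbf E$. The off-diagonal part of
$\T_i\cdot\T_I$ thus changes sign under $1\leftrightarrow2$. The tripole
$f^{abc}\T_1^a\T_2^b\T_I^c$ does so manifestly. For the other tripole,
\begin{equation}
  \mathbf G\cdot(\T_1+\T_2)=-\mathbf G\cdot(\T_3+\T_4)
  =i\,[\mathbf E,C_F+\mathbf E]=0\;.
\end{equation}
At one loop only dipoles occur, and step 3 applies to the whole matrix. Hence
$w_{18}$ and $w_{81}$ both equal $\eta z+\ord(a^2)$.

On the hard side, define
\begin{equation}
  \rho=\frac1H\sum_\text{spins}\mathcal M_8^*\mathcal M_1\;,\qquad
  \kappa=\frac1H\sum_\text{spins}|\mathcal M_1|^2\;.
\end{equation}
The Born amplitude is a pure octet, so $\rho=\ord(a)$ and $\kappa=\ord(a^2)$. The
one-loop singlet amplitude is the sum of the box and the crossed box with equal
weights, as for two-photon exchange. Its charge parity is opposite to that of
the Born amplitude. The leading term of $\rho$ is therefore odd and that of
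$\kappa$ is even. The even part $\rho_+$ of $\rho$ starts at $\ord(a^2)$.

With $\delta=w_{11}-w_{88}$, expanding the $2\times2$ exponential in
\eqref{eq:WS} gives
\begin{equation}
  \ln\frac WH=w_{88}+w_{18}w_{81}\Big(\frac12+\frac\delta6\Big)
  +\big(\rho\,w_{81}+\rho^*w_{18}\big)\Big(1+\frac\delta2\Big)
  +\kappa\,\delta+\ord(a^4)\;.
\end{equation}
The three-loop off-diagonal elements do not appear. The two-loop ones appear
only multiplied by an odd one-loop quantity, and so give even terms. The odd
part of $\delta$ is $-\xi z$. For
$\Lambda=\frac12\ln[W(\Delta y)/W(-\Delta y)]$ one obtains, at any $\mu$,
\begin{equation}
  \Lambda=\frac12\ln\frac{H(\Delta y)}{H(-\Delta y)}+\xi z+2\eta z\Real\rho_+
  -\xi z\Big(\kappa+\eta z\Real\rho+\frac{\eta^2z^2}{6}\Big)+\ord(a^4)\;.
  \label{eq:Lambda}
\end{equation}
At $\mu=\mu_b$ the one-loop kernel vanishes and $z=\ord(a^2)$. All terms after
$\xi z$ are then $\ord(a^4)$, which proves \eqref{eq:ratio}.

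\paragraph{5. All orders at large $N$.}
Let $\ket f=\delta_{31}\delta_{24}/N$ be the colour flow from $q$ to $t$ and from
$\bar q$ to $\bar t$. The following statements hold order by order in the
't~Hooft coupling \cite{tHooft}. The coefficient of $\ket1$ in the amplitude is
$\ord(1/N)$ relative to that of $\ket f$. The elements $\bra f\mathbf S\ket1$ and
$\langle f|1\rangle$ are $\ord(1/N)$, as each contains a single colour trace.
The element $\bra f\mathbf S\ket f$ is the expectation value of two normalised
Wilson loops, which factorises up to $\ord(1/N^2)$. Therefore
\begin{equation}
  W=H\,e^{s_{13}+s_{24}}\,\big(1+\ord(1/N^2)\big)\;.
\end{equation}
Reversing $\Delta y$ replaces $s_{13}+s_{24}$ by $s_{23}+s_{14}$, so the ratio
contains $e^{[s]}$. Equation \eqref{eq:z} holds at any order, and
$\xi=1+\ord(1/N^2)$. This establishes the claim about the remainder in
\eqref{eq:ratio}.

\paragraph{The asymmetric spectrum at order $\alpha_s^5$.}
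After integration over the top azimuth the $gg$ channel is even, by charge
conjugation. Equation \eqref{eq:fact} then gives, with this integration
understood,
\begin{equation}
  \frac{\done\sigma(\Delta y)-\done\sigma(-\Delta y)}{\done^2p_T\,\done\Phi}
  =\int\!\frac{\done^2b}{(2\pi)^2}\,e^{i\vec b\cdot\vec p_T}
  \sum_q\big(F_{q\bar q}-F_{\bar qq}\big)\big[W(\Delta y)+W(-\Delta y)\big]\tanh\Lambda\;.
  \label{eq:spectrum}
\end{equation}
Since $\Lambda=\ord(a)$, its prefactor is needed only through $a^2$. Since
$\Lambda$ does not depend on the azimuth, only the azimuthal average of that
prefactor enters. It is known from the NNLO calculations \cite{AMCS,CDGM,GLY}.

In \eqref{eq:Lambda} at $\mu=M$, all dependence on $b$ is in $z$ and is given by
\eqref{eq:K}. The quantities $\rho$ and $\kappa$, and $H$ through $a^2$, follow
from the known colour-decomposed amplitudes \cite{CCP}. The only other input is
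the odd part of the three-loop term of $H$. It does not depend on $b$ and
multiplies the Born prefactor, so it contributes only to $\delta^2(\vec p_T)$.
Equations \eqref{eq:K}, \eqref{eq:Lambda} and \eqref{eq:spectrum} thus give all
singular terms of order $\alpha_s^5$ at $p_T>0$. They also reduce the
$\delta^2(\vec p_T)$ term to the three-loop virtual amplitude.

\paragraph{Checks.}
At one loop, $\xi z=\frac{\alpha_s}{\pi}\frac{N^2-4}{N}\,\Delta y\,\ln(\mu/\mu_b)$,
with $\Delta y=\ln(p_1\cdot p_4/p_1\cdot p_3)$. This is the logarithm generated by
the known one-loop anomalous dimension, with its colour factor $8C_F-3C_A$
\cite{CGT,ASV}. Its sign favours forward events at small $p_T$. For $N=2$ the
right-hand side of \eqref{eq:main} vanishes, as pseudoreality requires
\cite{Skands}.

The mixing terms can be tested by moving part of the evolution into the
amplitude. Take $\ket{\mathcal M}=e^{x\mathbf Q/2}\ket8$ and
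$\mathbf S=e^{z\mathbf Q}$ with $x$ real and odd, so that $W$ depends only on
$x+z$. Then $\rho=\eta x/2-\eta\xi x^2/8$ and $\kappa=\eta^2x^2/4$ to second
order, and the first term of \eqref{eq:Lambda} is $\xi x-\xi\eta^2x^3/6$. The
terms add up to $\xi(x+z)-\xi\eta^2(x+z)^3/6$, as they must.

\paragraph{Accuracy.}
Equations \eqref{eq:main}, \eqref{eq:ratio} and \eqref{eq:Lambda} concern the
objects defined in \eqref{eq:WS} and rest on (i) and (ii). Their application to
the hadronic spectrum also assumes \eqref{eq:fact}. At third order that formula
has not been proven, since space-like collinear factorisation is violated in
amplitudes \cite{CdFR}. The violation in the two-loop splitting amplitudes is
known to cancel in colour-summed cross sections \cite{BFY}. Only the odd part of
\eqref{eq:fact} is needed at order $a^3$: an even correction of this order would
drop out of \eqref{eq:spectrum}.

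At finite $N$ the result is not a complete N$^3$LL resummation, because the
three-loop off-diagonal elements enter at order $a^4$. Step 2 also fails at four
loops, where quartic tensors appear. For $N=3$ the octet element of
$(\delta^{ab}\delta^{cd}+\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc})\,
\T_3^a\T_3^b\T_4^c\T_1^d$ is $-5/6$, and it becomes $-5/3$ under
$3\leftrightarrow4$. Three loops is therefore the limit of the argument at full
colour.

\section{Conclusions}

The top-quark forward--backward asymmetry in the Sudakov region has been
determined one order beyond NNLO. The odd part of the octet soft exponent is
the Collins--Soper kernel multiplied by $-\xi\Delta y$. This holds through three
loops with full colour and mass dependence, and to all orders at leading colour.
The factor $\xi=5/8$, which distinguishes the exact first emission from that of
a leading-colour shower, thus also multiplies the two- and three-loop kernel.
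Correlations among three and four Wilson lines leave this exponent unchanged.

Within the standard factorisation formula, all singular terms of the asymmetric
cross section at order $\alpha_s^5$ and $p_T>0$ now follow from known
quantities. They give the small-$p_T$ limit which a full-colour NNLO calculation
of $t\bar t+$jet has to reproduce, and the logarithms needed to merge such a
calculation with inclusive production. A slicing calculation of the N$^3$LO
asymmetric cross section needs no further soft input. The three-loop virtual
amplitude and the non-singular terms remain to be supplied, and no numerical
comparison with data has been made.

\end{document}
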